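\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}

\title{Every admissible polynomial divides the Alexander polynomial of almost every alternating diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call $f\in\Z[t]$ \emph{admissible} if $f(1)=\pm1$ and $f$ has no negative real root. It is classical that every divisor of the Alexander polynomial of an alternating knot is admissible. We prove the converse. This determines exactly which complex numbers are zeros of Alexander polynomials of alternating knots, the problem behind Hoste's conjecture. We also show that a fixed admissible polynomial divides the Alexander polynomial of a random prime alternating knot diagram with $n$ crossings, except with probability exponentially small in $n$.
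\end{abstract}

\section{Introduction}
The Alexander polynomial $\Delta_K(t)$ is the oldest polynomial invariant of a knot $K$, and for arbitrary knots its inverse problem was solved long ago. Seifert \cite{Se} showed that every symmetric integer Laurent polynomial with value $1$ at $t=1$ occurs. Alternating knots are much more restricted. Murasugi \cite{Mu} and Crowell \cite{Cr} proved that the coefficients of their Alexander polynomials alternate in sign, and in particular these polynomials have no negative real zeros. A natural problem is to find what else constrains the zeros.

In 2002 Hoste conjectured that every zero has real part greater than $-1$ (see \cite{LM}). Lyubich and Murasugi \cite{LM} and Stoimenow \cite{St} obtained partial results, and Ishikawa \cite{Is} proved the conjecture for two-bridge knots. It was then disproved by Hirasawa, Ishikawa and Suzuki \cite{HIS}. We understand that Ishikawa has also announced that the zeros are dense in the plane, and we claim no priority for density. These results concern the location of the zeros. As far as we know, the set of zeros itself has not been determined. In this paper we determine it.

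Our approach comes from a counting problem on trees. Wagner \cite{Wa} showed that the number of independent sets in almost every tree is divisible by any fixed integer. Alon, Haber and Krivelevich \cite{AHK} explained and extended this by means of a \emph{nullifying tree}. They use periodicity to find one tree whose count is a zero residue. They then join several copies of it, so that one copy survives however the rest of the tree behaves, and show that a random tree contains the resulting gadget. We carry out this plan for knots, with a polynomial as the modulus. The residue ring is now infinite, so finding the first zero is the main difficulty.

We say that $f\in\Z[t]$ is \emph{admissible} if $f(1)=\pm1$ and $f$ has no root in $(-\infty,0)$. Divisibility is always understood in $\Z[t,t^{-1}]$. A connected knot diagram is \emph{prime} if its underlying $4$-regular graph is $4$-edge-connected. By a theorem of Menasco \cite{Me}, a prime alternating diagram with at least three crossings represents a prime knot. Let $\D_n$ be the set of underlying plane graphs of prime knot diagrams with $n$ crossings, rooted at a half-edge and considered up to orientation-preserving homeomorphism of the sphere. Each member of $\D_n$ carries two alternating diagrams, which are mirror images and have the same Alexander polynomial. A \emph{random prime alternating diagram} is obtained by choosing a member of $\D_n$ uniformly.

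We prove two theorems.

\begin{theorem}\label{thm:zeros}
A polynomial $f\in\Z[t]$ divides the Alexander polynomial of some alternating knot if and only if it is admissible. Consequently, a nonzero $\alpha\in\C$ is a zero of the Alexander polynomial of some alternating knot if and only if $\alpha\ne1$, the number $1/(1-\alpha)$ is an algebraic integer, and no Galois conjugate of $\alpha$ is a negative real number.
\end{theorem}

\begin{theorem}\label{thm:random}
For every admissible $f$ there is $c=c(f)>0$ such that, for all large $n$, the Alexander polynomial of a random prime alternating diagram with $n$ crossings is divisible by $f$ with probability at least $1-e^{-cn}$.
\end{theorem}

Rooting changes counts by a factor of at most $4n$, so Theorem \ref{thm:random} holds for unrooted diagrams as well. It also shows that the knot in Theorem \ref{thm:zeros} can be taken prime.

The admissible polynomial $1+(t-1)^2(t+M)^2$, where $M$ is a positive integer, has a root with real part at most $-M$. Hence Hoste's inequality fails, by any prescribed margin, for almost every prime alternating diagram. Density follows from Theorem \ref{thm:zeros} by letting $1/(1-\alpha)$ range over the nonreal elements of $\Z[e^{\pi i/4}]$, which are dense in $\C$ and have no real conjugates.

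Section \ref{sec:random} derives Theorem \ref{thm:random} from the existence of one knot with a prescribed zero. That knot is found in Section \ref{sec:single}, where Theorem \ref{thm:zeros} is proved. Section \ref{sec:end} contains an extension to links and some open questions.

\section{The random case}\label{sec:random}
Theorem \ref{thm:random} follows by combining a probabilistic statement (Lemma \ref{lem:pattern}) with a deterministic one (Lemma \ref{lem:null}). We first set up the notation for this section and the next.

A \emph{shadow} is a finite union of oriented closed curves on the sphere whose only singularities are transversal double points, called crossings. A \emph{knot shadow} has one curve. Shade the regions like a checkerboard, and at each crossing choose the overpass so that turning it counterclockwise sweeps the shaded corners. This gives an alternating diagram, and the other shading gives its mirror image.

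We need some standard facts about the Conway polynomial $\nabla(z)$; see \cite{BZ,Li}. It satisfies $\Delta(t)=\nabla(t^{1/2}-t^{-1/2})$, vanishes on split links, and is multiplicative under connected sum. It is even or odd according as the number of components is odd or even. It changes at most by a sign under mirroring or under reversal of all orientations. Finally, for the alternating diagram of a shadow $D$, the determinant $|\nabla(2i)|$ equals the number $\tau(D)$ of ways to smooth all crossings, ignoring orientations, so as to get one circle. This number is positive exactly when $D$ is connected.

Define $P_D(w)\in\Z[w]$ to be $\nabla(iw)$, multiplied by a power of $i$ chosen so that $P_D(2)=\tau(D)$. It does not depend on the shading, and it is zero if $D$ is disconnected. For a knot shadow,
\begin{equation}\label{eq:alex}
P_D(s+s^{-1})=\pm\Delta_D(-s^2).
\end{equation}

A \emph{tangle} is a piece of a shadow in a square, with incoming ends at the corners NW and SE and outgoing ends at NE and SW. It may contain closed curves. Let $T^*$ be obtained from $T$ by a quarter turn followed by reversal of all orientations. Let $I$ be the tangle made of two vertical arcs, so that $I^*$ is made of two horizontal arcs.

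A tangle $T$ has two closures. The \emph{$a$-closure} joins NW to SW and NE to SE, and the \emph{$b$-closure} joins NW to NE and SW to SE. We denote their polynomials $P$ by $a_T$ and $b_T$. Passing to $T^*$ exchanges them. The numbers of curves in the two closures differ by one, so one of $a_T,b_T$ is even and the other is odd. We call $T$ \emph{plain} if its $b$-closure is a knot shadow, that is, if $T$ has no closed curves and connects its ends as $I$ does.

Let $D[T]$ be a shadow containing the tangle $T$, and let $D[U]$ be the result of replacing $T$ by $U$. Then
\begin{equation}\label{eq:conway}
P_{D[T]}=b_T\,P_{D[I]}+a_T\,P_{D[I^*]}.
\end{equation}
For $\nabla$ in place of $P$ this is Conway's formula \cite{Co}: the skein relation expresses $T$ as a linear combination of $I$ and $I^*$, and the two closures identify the coefficients. So \eqref{eq:conway} holds with each term on the right multiplied by some power of $i$. At $w=2$ it holds as written, as one sees by smoothing the crossings inside $T$ first. Each term on the right is either identically zero or positive at $w=2$. Comparing real parts shows that the powers of $i$ on the nonzero terms equal $1$.

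Write $T+U$ for $T$ stacked on top of $U$, and $T|U$ for the two placed side by side. By \eqref{eq:conway},
\begin{equation}\label{eq:sums}
\begin{aligned}
a_{T+U}&=a_Tb_U+b_Ta_U, &\qquad b_{T+U}&=b_Tb_U,\\
a_{T|U}&=a_Ta_U, & b_{T|U}&=a_Tb_U+b_Ta_U.
\end{aligned}
\end{equation}
The \emph{clasp} $H$ is the plain tangle made of two vertical strands that cross twice. Its closures are the Hopf link and the unknot, so $a_H=w$ and $b_H=1$.

A \emph{site} is a small square meeting a shadow in two disjoint, oppositely directed arcs. Two of the four corners at any crossing lie between an incoming and an outgoing half-edge. Short pieces of such a pair of half-edges form a site \emph{at that crossing}. To \emph{insert} $U$ at a site, we draw the two arcs vertically and replace them by $U$, reversing all orientations in $U$ if necessary.

Call a tangle with at least one crossing \emph{solid} if joining its four ends to a new vertex gives a $4$-edge-connected graph. Solid tangles are connected, and $H$ is solid. We use two observations.

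First, pinching a site at a crossing of a member of $\D_n$, $n\ge3$, into a new vertex preserves $4$-edge-connectivity. Indeed, a cut of the new graph either isolates the new vertex or induces a cut of the old graph that is no larger. In particular, the complement of such a site is solid.

Second, gluing two solid tangles along their ends gives a $4$-edge-connected graph. A cut that leaves one of the tangles undivided has at least four edges, because the other is solid. If a cut divides a solid tangle, then one of the two parts has at most two of the ends, so at least two inner edges of the tangle are cut. Hence a cut that divides both tangles also has at least four edges.

It follows that inserting a plain solid tangle at a crossing of a prime knot shadow gives a prime knot shadow. Our first lemma says that such a tangle is almost always present. It is a pattern theorem of the kind introduced by Kesten \cite{Ke}. Versions for maps and for knot diagrams are due to Bender, Gao and Richmond \cite{BGR} and to Chapman \cite{Ch}, and we follow their method. A \emph{copy} of a tangle may have all its orientations reversed.

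\begin{lemma}\label{lem:pattern}
Let $Z$ be a plain solid tangle. There is $c>0$ such that, for all large $n$, at most $e^{-cn}|\D_n|$ members of $\D_n$ contain no copy of $Z$.
\end{lemma}

\begin{proof}
We first show that $|\D_n|^{1/n}$ converges. For $n\geq 3$ we have $1\le|\D_n|\le12^n$, by the twist knots and by Tutte's enumeration of planar maps \cite{Tu}.

Let $D\in\D_n$ and $D'\in\D_m$, where $n,m\ge3$, and put $N=n+m$. Choose a site at the root crossing of each. The complement of the site in $D'$ is a solid tangle $Y$ with $a$-closure $D'$, so $Y^*$ is plain and solid. Insert $Y^*$ at the site of $D$ and keep the root of $D$. The result lies in $\D_N$. We can recover $D$ and $D'$ from the result, the four edges joining its two parts, and the root of $D'$, because each part has only one closure that is a single curve. Thus
\[ |\D_n|\,|\D_m|\le(4N)^5|\D_N|. \]
By a theorem of de Bruijn and Erd\H{o}s \cite{BE}, if $x_{n+m}\ge x_n+x_m-O(\log(n+m))$, then $x_n/n$ tends to a limit, possibly $+\infty$. Therefore $|\D_n|=\mu^{n}e^{o(n)}$ for some $1\le\mu\le12$.

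Let $\ell$ be the number of crossings of $Z$, and let $\mathcal B_n$ be the set of members of $\D_n$ with no copy of $Z$. Take $D\in\mathcal B_n$ and a set $X$ of $k$ crossings of $D$. Insert $Z$ at a site at each $x\in X$, with its two bottom ends next to $x$. This gives $D'\in\D_{n+\ell k}$. We regard a copy of $Z$ as a map defined on the half-edges of $Z$. Then $D'$ and the set of inserted copies determine $D$ and $X$.

A copy of $Z$ in $D'$ that avoided all $\ell k$ new crossings would be a copy in $D$, so there is no such copy. Since $Z$ is connected, a copy is determined by the image of one half-edge, and so each crossing lies in at most $4\ell$ copies. Hence $D'$ has at most $4\ell^2k$ copies of $Z$, and
\[ |\mathcal B_n|\binom nk\le2^{4\ell^2k}\,|\D_{n+\ell k}|. \]
Put $\varepsilon=2^{-4\ell^2-1}\mu^{-\ell}$ and $k=\lfloor\varepsilon n\rfloor$. As $\binom nk\ge\varepsilon^{-k}$, we get $|\mathcal B_n|/|\D_n|\le2^{-k}e^{o(n)}$.
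\end{proof}

Next we construct a \emph{nullifying tangle}. As in \cite{AHK}, we use more than one copy of a null object, so that every term of the expansion retains one.

\begin{lemma}\label{lem:null}
For every admissible $f$ there is a plain solid tangle $Z$ such that $f$ divides $\Delta_D$ for every knot shadow $D$ containing a copy of $Z$.
\end{lemma}

\begin{proof}
We may assume that $f$ is not a unit. Up to a unit, $f=f_1\cdots f_r$, where the $f_j$ are irreducible, nonconstant and admissible, and $f_j(0)\ne0$. By Proposition \ref{prop:null}, proved in the next section, there are prime knot shadows $K_j$ with $f_j\mid\Delta_{K_j}$. Let $Y_j$ be the complement of a site at a crossing of $K_j$, placed so that its $a$-closure is $K_j$. It is solid, has no closed curves, and connects its ends as $I^*$ does. Hence
\[ Z=Y_1|Y_1|Y_2|Y_2|\cdots|Y_r|Y_r|H \]
is plain. Joining the ends of $Z$ to a new vertex gives a cycle with doubled edges in which all vertices but one have been replaced by solid tangles. By the second observation above, $Z$ is solid.

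By \eqref{eq:sums}, $a_Z$ is the product of the polynomials $a$ of the $2r+1$ pieces, and $b_Z$ is a sum of terms each of which omits just one factor of this product. So both are divisible by $\prod_jP_{K_j}$. By \eqref{eq:conway}, so is $P_D$. Now \eqref{eq:alex} shows that $f(-s^2)$ divides $\Delta_D(-s^2)$ in $\Z[s,s^{-1}]$. The quotient is even in $s$, and thus $f\mid\Delta_D$.
\end{proof}

\section{The case of a single zero}\label{sec:single}
In this section we supply the missing proposition and prove Theorem \ref{thm:zeros}.

\begin{proposition}\label{prop:null}
Let $f$ be an irreducible, nonconstant admissible polynomial with $f(0)\ne0$. Then there is a prime knot shadow $K$, with at least three crossings, such that $f\mid\Delta_K$.
\end{proposition}

Theorem \ref{thm:zeros} follows at once. A divisor of the Alexander polynomial of an alternating knot is admissible, by $\Delta_K(1)=\pm1$ and the theorem of Murasugi and Crowell. Conversely, for an admissible polynomial we take the connected sum of the shadows given by the proposition for its irreducible factors. For the second assertion, let $f$ be the primitive minimal polynomial of $\alpha\neq1$. The primitive minimal polynomial of $1/(1-\alpha)$ is $x^{\deg f}f(1-1/x)$, whose leading coefficient is $f(1)$. So the stated conditions on $\alpha$ say precisely that $f$ is admissible.

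We need a little more notation. Let $\alpha\ne0,1$ be any algebraic number with no negative real conjugate, and put
\[ \omega=2-\alpha-\alpha^{-1},\qquad d=\omega-4,\qquad F=\Q(\omega). \]
Then $\omega\ne0$. Also, $d$ has no conjugate in $[0,\infty)$, since $x+x^{-1}\in(-\infty,-2]$ only for negative real $x$. Let $E=F\otimes_\Q\R$. A sequence in $F$ converges in $E$ exactly when it converges under every embedding of $F$ in $\C$.

From now on $w$ is a fixed square root of $\omega$, and the polynomials $P_D$, $a_T$, $b_T$ are evaluated at $w$. By \eqref{eq:alex}, $P_D=\pm\Delta_D(\alpha)$ for a knot shadow $D$. A tangle $T$ is \emph{regular} if $b_T\ne0$, and its \emph{value} is then
\[ \psi(T)=\frac{a_T}{w\,b_T}. \]
The value lies in $F$, because $a_T$ and $b_T$ come from polynomials of opposite parity. Let $\Psi$ be the set of values of regular plain tangles. We have $\psi(I)=0$ and $\psi(H)=1$. A stack of plain tangles is plain, so \eqref{eq:sums} shows that $\Psi$ is closed under addition.

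The plan is to show that $\Psi$ is a group and then that it is closed under multiplication by $\omega$. It is modeled on Salez's proof \cite{Sa} that every totally real algebraic integer is an eigenvalue of a tree.

\begin{proof}[Proof of Proposition \ref{prop:null}]
Let $\alpha$ be a root of $f$. It is enough to find a knot shadow $K$ with $P_K=0$. For then $f\mid\Delta_K$ by Gauss's lemma. Moreover, such a shadow with the fewest crossings is prime, since a cut with two edges would display it as a connected sum of smaller knot shadows. It has at least three crossings because it is knotted.

Suppose that there is no such $K$. Then every plain tangle is regular. If $T$ and $U$ are plain, then so is $S=(T^*+U)^*$, and by \eqref{eq:sums},
\[ a_S=a_Tb_U,\qquad b_S=b_Tb_U+a_Ta_U=b_Tb_U\bigl(1+\omega\,\psi(T)\psi(U)\bigr). \]
Consequently, for all $\psi_1,\psi_2\in\Psi$,
\begin{equation}\label{eq:quasi}
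1+\omega\psi_1\psi_2\ne0\qquad\text{and}\qquad\frac{\psi_1}{1+\omega\psi_1\psi_2}\in\Psi.
\end{equation}

By Claim \ref{cl:group} below, $\Psi$ is an additive group. Let $\psi\in\Psi$. Applying \eqref{eq:quasi} to the pair $(\psi,1)$ gives $\psi'=\psi/(1+\omega\psi)\in\Psi$. Applying it to the pair $(1,-\psi')$ gives
\[ \frac1{1-\omega\psi'}=1+\omega\psi\in\Psi. \]
Thus $\omega\Psi\subseteq\Psi$, and so $\Z[\omega]\subseteq\Psi$.

Since $f(1)=\pm1$, the number $\beta=1/(1-\alpha)$ is an algebraic integer, and so is $1/\omega=\beta-\beta^2$. Take a monic integer equation of degree $k$ for $1/\omega$ and multiply it by $\omega^{k-1}$. This shows that $1/\omega\in\Z[\omega]$. But then the pair $(1,-1/\omega)$ violates \eqref{eq:quasi}.
\end{proof}

The remaining claims hold for every algebraic $\alpha\ne0,1$ with no negative real conjugate. Let $C$ be the closed convex cone in $E$ generated by $\Psi$. The first claim takes the place of the periodicity argument in \cite{AHK}. There, a step backwards in a recurrence is replaced by many steps forwards. Here, one subtraction is replaced by many additions.

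\begin{claim}\label{cl:group}
The set $\Psi$ is an additive group.
\end{claim}

\begin{proof}
Claims \ref{cl:merge} and \ref{cl:ladder} below show that $\psi/d\in C$ for every $\psi\in\Psi$. By linearity and continuity, $d^{-1}C\subseteq C$. Hence $d^{-j}\in C$ for all $j\ge0$.

The monic minimal polynomial $p$ of $1/d$ is positive on $[0,\infty)$. By P\'olya's theorem \cite{Po}, all coefficients of $(1+x)^kp(x)$ are positive when $k$ is large. So there is a relation $\sum_{j=0}^Mc_jd^{-j}=0$ with $M\ge[F:\Q]$ and all $c_j>0$. It follows that $-d^{-j}\in C$ for $0\le j\le M$. These powers span $E$, and therefore $C=E$.

A dense convex subset of $E$ is all of $E$. Thus, given $\psi\in\Psi$, we can write $-\psi$ as a nonnegative combination of elements of $\Psi$. By Carath\'eodory's theorem we may take these elements linearly independent. The coefficients are then rational, so $-N\psi\in\Psi$ for some positive integer $N$. Finally, $-\psi=-N\psi+(N-1)\psi\in\Psi$.
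\end{proof}

The next claim lets us disregard the number of curves when working with $C$.

\begin{claim}\label{cl:merge}
The value of every regular tangle lies in $C$.
\end{claim}

\begin{proof}
We use induction on the number of curves in the $b$-closure of $T$. If there is one curve, then $\psi(T)\in\Psi$. Otherwise, the $b$-closure is connected because $b_T\neq0$, so two different curves of it cross. Choose a site at such a crossing.

Let $U_k=(H+\dots+H)^*$, with $k$ summands. Then $a_{U_k}=1$ and $b_{U_k}=kw$, and $U_k$ has no closed curves and connects its ends as $I^*$ does. Let $T_k$ and $T'$ be obtained by inserting $U_k$ and $I^*$, respectively, at the site. The $b$-closures of both have one curve fewer than that of $T$. By \eqref{eq:conway},
\[ a_{T_k}=kw\,a_T+a_{T'},\qquad b_{T_k}=kw\,b_T+b_{T'}. \]
So $T_k$ is regular for large $k$, and
\[ \psi(T_k)=\frac{\psi(T)+x/k}{1+y/k},\qquad\text{where}\quad x=\frac{a_{T'}}{\omega b_T},\quad y=\frac{b_{T'}}{wb_T}. \]
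By parity, $x$ and $y$ lie in $F$. Hence $\psi(T_k)\to\psi(T)$ in $E$. As $\psi(T_k)\in C$ by induction, the claim follows.
\end{proof}

The last claim contains the main construction. It is a ladder whose two rails run in opposite directions, suggested by the analogy with a counterflow heat exchanger.

\begin{claim}\label{cl:ladder}
If $\psi\in\Psi$, then $\psi/d$ lies in the closed convex cone generated by the values of regular tangles.
\end{claim}

\begin{proof}
We may assume $\psi\ne0$. Place $k$ copies of a tangle of value $\psi$ side by side. By \eqref{eq:sums}, this gives a regular tangle $G$ of value $\gamma=\psi/k$. Put $\eta=d+\omega\gamma$. Only finitely many roots of unity have degree at most $2[F:\Q]$. We may therefore take $k$ so large that no conjugate of $\eta+2$ has the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. In particular, $\eta\ne0$.

A \emph{row} of length $j$ consists of two strands that run horizontally and cross $j$ times. Let $R_j$ be the tangle obtained by stacking two such rows, with both strands of the top row directed to the right and both strands of the bottom row directed to the left. Thus $R_1=H$.

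The $a$-closure of $R_j$ is the coherently oriented closed $2$-braid with $2j$ crossings. The $b$-closure is the connected sum of two such closed braids with $j$ crossings each. By the skein relation, the closed $2$-braid with $j$ crossings has $P=[j]$, where $[0]=0$, $[1]=1$ and $[j+1]=w[j]-[j-1]$. So $a_{R_j}=[2j]$ and $b_{R_j}=[j]^2$. With
\[ q=1-(\omega-2)x+x^2=(1-x)^2-dx, \]
their generating functions are
\[ A=\sum_{j\ge1}[2j]x^j=\frac{wx}{q},\qquad B=\sum_{j\ge1}[j]^2x^j=\frac{x(1+x)}{(1-x)q}. \]

Consider $R_m$, and let $1\le j<m$. Between the $j$-th and $(j+1)$-th crossings of the rows, the lower arc of the top row and the upper arc of the bottom row form a copy of $I^*$. Replace each of these $m-1$ copies by $G^*$, and call the resulting tangle $L_m$.

Expand every copy of $G^*$ by \eqref{eq:conway}. It becomes $I^*$ with weight $b_G$, or $I$ with weight $a_G=w\gamma b_G$. The copies that become $I$ cut the rows into blocks, and the resulting tangle is $R_{j_1}|\cdots|R_{j_r}$ with $j_1+\dots+j_r=m$. Each composition of $m$ arises once, with weight $b_G^{m-1}(w\gamma)^{r-1}$. Write $a_{L_m}=b_G^{m-1}A_m$ and $b_{L_m}=b_G^{m-1}B_m$, and put
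\[ \tilde q=q-\omega\gamma x=(1-x)^2-\eta x. \]
Then \eqref{eq:sums} gives
\begin{align*}
\sum_{m\ge1}A_mx^m&=\sum_{r\ge1}(w\gamma)^{r-1}A^r=\frac{wx}{\tilde q},\\
\sum_{m\ge1}B_mx^m&=\sum_{r\ge1}(w\gamma)^{r-1}rA^{r-1}B=\frac{x(1+x)\,q}{(1-x)\,\tilde q^{\,2}}.
\end{align*}
Define $u_m,v_m\in F$ by
\[ \sum_{m\ge1} u_mx^m=\frac{x}{\tilde q},\qquad\sum_{m\ge1} v_mx^m=\frac{x(1+x)}{(1-x)\tilde q}. \]
Differentiation gives $\sum mu_mx^m=x(1-x^2)/\tilde q^{\,2}$. Using the identity $\eta q=\omega\gamma(1-x)^2+d\tilde q$, we obtain
\begin{equation}\label{eq:ladder}
A_m=wu_m,\qquad\eta B_m=\omega\gamma\,mu_m+d\,v_m.
\end{equation}

Fix an embedding $\sigma\colon F\to\C$, and write $\sigma(\eta)+2=\kappa+\kappa^{-1}$. Then
\[ \sigma(u_m)=\frac{\kappa^m-\kappa^{-m}}{\kappa-\kappa^{-1}},\qquad\sigma(v_m)=\frac{\kappa^m-2+\kappa^{-m}}{\kappa-2+\kappa^{-1}}. \]
Since $\kappa$ is not a root of unity, $u_m\ne0$ and
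\[ \sigma\Bigl(\frac{v_m}{u_m}\Bigr)=\frac{\kappa+1}{\kappa-1}\cdot\frac{\kappa^m-1}{\kappa^m+1}. \]
If $|\kappa|\ne1$, this is bounded in $m$. By Dirichlet's theorem on simultaneous approximation, there are infinitely many $m$ such that $|\kappa^m-1|<1$ for all those $\sigma$ with $|\kappa|=1$. Along these $m$, the sequence $v_m/u_m$ is bounded in $E$.

As $u_m\neq0$, the tangle $L_m^*$ is regular. By \eqref{eq:ladder},
\[ \psi(L_m^*)=\frac{B_m}{wA_m}=\frac{m\gamma}{\eta}+\frac{d}{\omega\eta}\cdot\frac{v_m}{u_m}. \]
Dividing by $m$ and passing to the limit along the chosen sequence, we see that $\gamma/\eta$ lies in the closed cone. Hence so does
\[ \frac{k\gamma}{\eta}=\frac{\psi}{d+\omega\psi/k}. \]
Letting $k$ tend to infinity completes the proof.
\end{proof}

\section{Concluding discussion}\label{sec:end}
The two classical restrictions on the zeros enter the proof at separate points. The absence of negative conjugates is what makes the cone $C$ the whole space, and so allows subtraction. The condition $f(1)=\pm1$ is used only to show that $1/\omega\in\Z[\omega]$.

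Accordingly, the second restriction disappears for links. Let $\alpha\ne0,1$ be algebraic with no negative real conjugate. By Claim \ref{cl:group} there is a regular plain tangle $T$ of value $-1$. The $a$-closure of $T+H$ has two curves, and its polynomial $a_T+wb_T$ vanishes at $\sqrt\omega$ but is positive at $2$. The Hopf link accounts for $\alpha=1$, and the theorem of Murasugi and Crowell also applies to links. Thus the nonzero roots of the nonzero one-variable Alexander polynomials of alternating links are exactly the nonzero algebraic numbers with no negative real conjugate. Two components always suffice.

Our argument gives no control over the quotient $\Delta_K/f$, and the characterization of the Alexander polynomials themselves remains open. We have also not estimated the least number of crossings of an alternating knot with a given zero. It would be interesting to bound it in terms of the degree and the coefficients of $f$.

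Theorem \ref{thm:random} concerns diagrams, and an alternating knot may have many reduced alternating diagrams. We expect the same conclusion for a knot type chosen uniformly among the prime alternating knots with $n$ crossings. By Lemma \ref{lem:null}, only the analogue of Lemma \ref{lem:pattern} is needed.

\end{document}
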